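\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Bim}{Bim}
\newcommand{\va}{\varepsilon}

\begin{document}

\title{An elementary proof of the connection between operator synthesis
and local spectral synthesis for locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ludwig and Turowska that a closed
subset $E$ of a second countable locally compact group $G$ is a set of local
spectral synthesis for $A(G)$ if and only if $\{(s,t):st^{-1}\in E\}$ is a set
of operator synthesis. It rests on an explicit approximation of a trace class
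kernel by kernels which are piecewise of the form $u(st^{-1})$, $u\in A(G)$.
No irreducible representations, completely bounded maps or crossed products
are needed. The same approximation gives the annihilator formula of Anoussis,
Katavolos and Todorov.
\end{abstract}

\section{Introduction}

Operator synthesis originates in the work of Arveson \cite{arv}, who carried
the failure of spectral synthesis over to the theory of invariant subspaces.
The two kinds of synthesis were shown to correspond to each other by Froelich
\cite{froelich} for abelian groups and by Spronk and Turowska \cite{st} for
compact groups. Ludwig and Turowska \cite[Theorems~4.3 and 4.11]{lt} settled
the case of an arbitrary second countable locally compact group $G$: local
spectral synthesis of a closed set $E\subset G$ is equivalent to operator
synthesis of
$$E^*=\{(s,t)\in G\times G: st^{-1}\in E\}.$$
The purpose of this note is to prove their theorem, in the same generality,
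by elementary means (Theorems~\ref{first} and \ref{second}).

The harder implication is the one from $E$ to $E^*$. In \cite{lt} it is
obtained by expanding a kernel along the irreducible representations of $G$.
The resulting infinite series are handled with Spronk's description of the
completely bounded multipliers of $A(G)$ \cite{spronk} and the structure
theory of completely bounded bimodule maps, and an operator Tauberian theorem
is also used. Anoussis, Katavolos and Todorov \cite{akt} developed this method
into an annihilator formula for all closed ideals of $A(G)$, which applies to
synthesis once the bimodules corresponding to the extremal ideals have been
identified. Andreou \cite{andreou} gave a second proof of that formula, as a
special case of a theorem on crossed products of dual operator spaces.

We replace the matrix coefficients in the argument of \cite{lt} by finitely
many translates of one bump function. The expansion then becomes a finite sum
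over disjoint rectangles, and its error is estimated by a single integral
(Proposition~\ref{step}). This is the new step. It lets us prove both
implications directly from the definitions, without passing to operators.
Beyond basic integration theory we use only Lusin's theorem.

The other ingredients are known, and we include their short proofs. The maps
$N$ and $Q$ of Section~3 go back to Varopoulos \cite{var}; their properties
can be found in \cite{lt,akt}. Averaging a kernel over right translations is
used in \cite{st,lt}. The treatment of pseudo-open sets in Lemma~\ref{min}
follows an idea of \cite{eks}, see also \cite[Proposition~5.1]{lt}, and the
proof of Theorem~\ref{first} adapts a computation made for Ditkin sets in
\cite[Theorem~5.4]{lt}. The patching in Proposition~\ref{step} is similar in
spirit to the construction of approximate identities in imprimitivity
theorems, see e.g.\ \cite{green}. In Section~5 we show that this proposition
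also gives the formula of \cite{akt}.

\section{Preliminaries and notations}

Throughout, $G$ is a second countable locally compact group with left Haar
measure $m=dr$ and modular function $\Delta$, and
$\lambda(x)\xi(r)=\xi(x^{-1}r)$ for $\xi\in L^2(G)$. The {\it Fourier algebra}
$A(G)$ consists of the functions $u(x)=(\lambda(x)\xi,\eta)$,
$\xi,\eta\in L^2(G)$. It is a Banach algebra under pointwise operations,
$\|u\|_A$ being the infimum of $\|\xi\|_2\|\eta\|_2$ over all such
representations \cite{E}.

A subset of $G\times G$ is {\it marginally null} if it lies in
$(M\times G)\cup(G\times M)$ for some null set $M$. We write m.a.e.\ for
``outside a marginally null set''. As usual \cite{arv}, the projective tensor
product $T(G)=L^2(G)\hat\otimes L^2(G)$ is regarded as the space of functions
\begin{equation}\label{rep}
w(s,t)=\sum_{n}f_n(s)g_n(t),\qquad \sum_n\|f_n\|_2\|g_n\|_2<\infty,
\end{equation}
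identified when they agree m.a.e. The norm $\|w\|_T$ is the infimum of the
second sum. We always choose Borel representatives. Three standard properties
of $T(G)$ will be used.

\begin{itemize}
\item[(T1)] For $a,b\in L^\infty(G)$ we have
$\|(a\otimes b)w\|_T\le\|a\|_\infty\|b\|_\infty\|w\|_T$. If Borel sets $K_j$
increase to a set with null complement, then $\chi_{K_j\times K_j}w\to w$.
\item[(T2)] Put $w_r(s,t)=w(sr,tr)$. Then $\|w_r\|_T=\Delta(r)^{-1}\|w\|_T$,
and $r\mapsto w_r$ is continuous from $G$ to $T(G)$.
\item[(T3)] The natural map $T(G)\to L^2(G\times G)$ is an injective
contraction.
\end{itemize}
The first two are clear for elementary tensors and extend by summation. The
third is the inclusion of the trace class in the Hilbert--Schmidt class.

\section{Spectral and operator synthesis}

Our definitions are those of \cite{lt}. Let $E\subset G$ be closed. We write
$I_A(E)$ for the ideal of functions in $A(G)$ that vanish on $E$, $I_A^c(E)$
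for its compactly supported elements, and $J_A(E)$ for the closure of the set
of functions in $A(G)$ that vanish on a neighbourhood of $E$. The set $E$ is
of {\it spectral synthesis} if $I_A(E)=J_A(E)$, and of {\it local spectral
synthesis} if $I_A^c(E)\subset J_A(E)$.

A subset of $G\times G$ is {\it pseudo-open} if it differs by a marginally
null set from a countable union of Borel rectangles. By second countability,
open sets are pseudo-open. A {\it pseudo-neighbourhood} of a closed set
$F\subset G\times G$ is a pseudo-open set containing $F$ up to a marginally
null set. Put
\begin{align*}
\Phi(F)&=\{w\in T(G): w=0\text{ m.a.e.\ on }F\},\\
\Phi_0(F)&=\overline{\{w\in T(G): w=0\text{ m.a.e.\ on a
pseudo-neighbourhood of }F\}}.
\end{align*}
A convergent sequence in $T(G)$ has a subsequence converging m.a.e.\ to the
same limit \cite[Lemma~2.1]{sht}, so $\Phi_0(F)\subset\Phi(F)$. When equality
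holds, $F$ is a set of {\it operator synthesis} (with respect to $m$).

For any $S\subset G$ let $S^*=\{(s,t):st^{-1}\in S\}$. For $u\in A(G)$ and
$w\in T(G)$ define
$$Nu(s,t)=u(st^{-1}),\qquad Qw(x)=\int_G w(xr,r)\,dr.$$

\begin{lemma}\label{NQ}
Let $w\in T(G)$ and $u\in A(G)$.
\begin{itemize}
\item[(a)] $Qw\in A(G)$, $\|Qw\|_A\le\|w\|_T$, and
\begin{equation}\label{av}
NQw(s,t)=\int_G w(sr,tr)\,dr,\qquad s,t\in G.
\end{equation}
\item[(b)] If $S\subset G$ and $w=0$ m.a.e.\ on $S^*$, then $Qw=0$ on $S$.
\item[(c)] $(Nu)w\in T(G)$, $\|(Nu)w\|_T\le\|u\|_A\|w\|_T$, and
$Q((Nu)w)=u\,Qw$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $x$, the point $(xr,r)$ avoids a given marginally null set for
almost all $r$. Hence $Qw(x)$ does not depend on the representative of $w$,
and (b) holds. By the Cauchy--Schwarz inequality we may integrate (\ref{rep})
term by term, which gives $Qw(x)=\sum_n(\lambda(x)g_n,\bar f_n)$. This proves
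(a), formula (\ref{av}) being the substitution $r\mapsto tr$.

For (c) let $u(x)=(\lambda(x)\xi,\eta)$. Expanding in an orthonormal basis of
$L^2(G)$ we get
$$u(st^{-1})=(\lambda(t^{-1})\xi,\lambda(s^{-1})\eta)=\sum_k a_k(s)b_k(t),$$
where $\sum_k|a_k(s)|^2=\|\eta\|_2^2$ and $\sum_k|b_k(t)|^2=\|\xi\|_2^2$ for
all $s,t$. Therefore
$$\sum_k\|a_kf_n\|_2\|b_kg_n\|_2\le\|\xi\|_2\|\eta\|_2\|f_n\|_2\|g_n\|_2,$$
and summing over $n$ gives the first two assertions. The third holds because
$Nu(xr,r)=u(x)$.
\end{proof}

\section{Local spectral synthesis and operator synthesis}

We first check that $N$ and $Q$ respect the spaces $J_A(E)$ and
$\Phi_0(E^*)$.

\begin{lemma}\label{min}
Let $E\subset G$ be closed.
\begin{itemize}
\item[(a)] If $u\in J_A(E)$ and $w\in T(G)$, then $(Nu)w\in\Phi_0(E^*)$.
\item[(b)] If $w\in\Phi_0(E^*)$, then $Qw\in J_A(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $u$ vanishes on an open set $V\supset E$, then $(Nu)w$ vanishes on the
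open set $V^*\supset E^*$. The general case follows from the estimate in
Lemma~\ref{NQ}(c).

(b) As $Q$ is continuous, we may assume that $w$ vanishes m.a.e.\ on a
pseudo-neighbourhood of $E^*$. Then there are a countable union
$\Omega=\bigcup_nA_n\times B_n$ of Borel rectangles and a null set $M$ such
that $E^*\subset\Omega\subset\{w=0\}$ within
$(G\setminus M)\times(G\setminus M)$.

By Lusin's theorem there are compact sets $K_j\subset G\setminus M$,
increasing to a set with null complement, such that all the functions
$\chi_{A_n}$, $\chi_{B_n}$ have continuous restrictions to each $K_j$. (On a
set of finite measure apply the theorem to the $n$-th pair with error
$2^{-n}\delta$ and intersect over $n$. Then exhaust $G\setminus M$, let
$\delta\to0$, and take finite unions.)

Thus $\Omega\cap(K_j\times K_j)$ is relatively open, and
$C_j=(K_j\times K_j)\setminus\Omega$ is compact and disjoint from $E^*$. It
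follows that $D_j=\{st^{-1}:(s,t)\in C_j\}$ is compact and disjoint from $E$.
The function $\chi_{K_j\times K_j}w$ vanishes outside $C_j\subset D_j^*$, so
$Q(\chi_{K_j\times K_j}w)$ vanishes outside $D_j$ by Lemma~\ref{NQ}(b). Hence
it lies in $J_A(E)$, and by (T1) it tends to $Qw$.
\end{proof}

\begin{theorem}\label{first}
Let $G$ be a second countable locally compact group and let $E\subset G$ be
closed. If $E^*$ is a set of operator synthesis, then $E$ is a set of local
spectral synthesis.
\end{theorem}

\begin{proof}
Let $u\in I_A^c(E)$ and $L=\supp u$. Take a compact set $K$ with $m(K)>0$ and
put $v=m(K)^{-1}\chi_{LK}\otimes\chi_K$. Then $Qv=1$ on $L$, so
$u=u\,Qv=Q((Nu)v)$. Since $(Nu)v\in\Phi(E^*)=\Phi_0(E^*)$,
Lemma~\ref{min}(b) gives $u\in J_A(E)$.
\end{proof}

We turn to the converse. In the coordinates $x=st^{-1}$ and $t$, the set
$E^*$ is the cylinder $E\times G$. This suggests approximating a kernel by a
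step function of $t$ with values in $A(G)$, the values being local averages
of the kernel in $t$.

\begin{proposition}\label{step}
Let $K\subset G$ be compact, let $w\in T(G)$ vanish outside $K\times K$, and
let $\va>0$. There are a partition of $K$ into Borel sets $B_1,\dots,B_n$ and
functions $h_1,\dots,h_n\in C_c(G)$ such that
$$\Big\|\sum_{i=1}^n(Nu_i)\chi_{K\times B_i}-w\Big\|_T\le2\va,
\qquad\text{where } u_i=Q((1\otimes h_i)w).$$
\end{proposition}

\begin{proof}
By (T2) there is a relatively compact open neighbourhood $U$ of the identity
with $\|w_r-w\|_T\le\va$ for $r\in U$. By regularity of $m$ and Urysohn's
lemma there is $h\in C_c(G)$ with
$$C:=\supp h\subset U,\qquad 0\le h\le\frac2{m(U)},\qquad\int_Gh(r)\,dr=1.$$
For each $x\in K$ the set $\{t: t^{-1}xC\subset U\}$ is an open neighbourhood
of $x$. By compactness we can therefore partition $K$ into Borel sets
$B_1,\dots,B_n$ and choose points $x_i$ so that $B_i^{-1}x_iC\subset U$. Put
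$$h_i(y)=h(x_i^{-1}y),\qquad k_r(t)=\sum_{i=1}^n\chi_{B_i}(t)h_i(tr).$$
If $t\in B_i$ and $h_i(tr)\ne0$, then $r\in t^{-1}x_iC\subset U$. As the $B_i$
are disjoint and $m$ is left invariant, we obtain
\begin{equation}\label{k}
\|k_r\|_\infty\le\frac{2}{m(U)}\chi_U(r),\qquad
\int_Gk_r(t)\,dr=\chi_K(t).
\end{equation}

By (\ref{av}), $Nu_i(s,t)=\int_Gh_i(tr)w_r(s,t)\,dr$. Together with the second
formula in (\ref{k}) and $w=\chi_{K\times K}w$, this gives the pointwise
identity
\begin{equation}\label{main}
\sum_{i=1}^n(Nu_i)\chi_{K\times B_i}-w=\int_U(\chi_K\otimes k_r)(w_r-w)\,dr.
\end{equation}
The integrand is a continuous $T(G)$-valued function of $r$, by (T1), (T2)
and the uniform continuity of the $h_i$. By (T1) and (\ref{k}) its norm is at
most $2\va/m(U)$. So it has a Bochner integral in $T(G)$, of norm at most
$2\va$. Pairing with functions in $L^2(G\times G)$ and using Fubini's theorem,
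we see that this integral agrees almost everywhere with the pointwise one.
By (T3) it is equal in $T(G)$ to the left-hand side of (\ref{main}).
\end{proof}

\begin{theorem}\label{second}
Let $G$ be a second countable locally compact group and let $E\subset G$ be
closed. If $E$ is a set of local spectral synthesis, then $E^*$ is a set of
operator synthesis.
\end{theorem}

\begin{proof}
Let $w\in\Phi(E^*)$. To prove that $w\in\Phi_0(E^*)$ we may assume, by (T1),
that $w$ vanishes outside $K\times K$ for a compact set $K$. Given $\va>0$,
take $B_i$ and $u_i$ from Proposition~\ref{step}. By Lemma~\ref{NQ}(b) each
$u_i$ vanishes on $E$ and outside $KK^{-1}$, so
$u_i\in I_A^c(E)\subset J_A(E)$. By Lemma~\ref{min}(a),
$\sum_i(Nu_i)\chi_{K\times B_i}\in\Phi_0(E^*)$. Thus $w$ lies within $2\va$ of
the closed space $\Phi_0(E^*)$ for every $\va>0$.
\end{proof}

\begin{remark}
Often $J_A(E)$ is defined as the closure of the functions with {\it compact}
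support disjoint from $E$. The approximants constructed in
Lemma~\ref{min}(b) are of this kind, so both proofs hold without change for
that definition.
\end{remark}

We also recover the global statement \cite[Corollary~4.12]{lt}.

\begin{cor}
Let $E\subset G$ be closed. Suppose that $E$ is compact, or that $A(G)$ has a
possibly unbounded approximate identity. Then spectral synthesis of $E$ is
equivalent to operator synthesis of $E^*$.
\end{cor}

\begin{proof}
By Theorems~\ref{first} and \ref{second} it suffices to show that local
synthesis of $E$ implies synthesis. Let $u\in I_A(E)$. If $E$ is compact, the
construction in the proof of Theorem~\ref{first} gives a compactly supported
$\varphi\in A(G)$ equal to $1$ near $E$. Then $u\varphi\in I_A^c(E)$ and
$u-u\varphi$ vanishes near $E$, so $u\in J_A(E)$. In the second case $u$ is a
limit of products $u\varphi$ with $\varphi\in A(G)$. Since $C_c(G)$ is dense
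in $L^2(G)$, we can take each $\varphi$ compactly supported, and then
$u\varphi\in I_A^c(E)\subset J_A(E)$.
\end{proof}

\section{Ideals and bimodules}

For a closed ideal $J\subset A(G)$ let $\Sat(J)$ be the closed linear span of
the functions $(Nu)v$, where $u\in J$ and $v\in T(G)$. Identify $B(L^2(G))$
with $T(G)^*$ by $\langle X,f\otimes g\rangle=(Xg,\bar f)$. The usual duality
between the group von Neumann algebra $VN(G)$ and $A(G)$ \cite{E} then reads
$\langle X,Qw\rangle=\langle X,w\rangle$. Let $\Bim(J^\perp)$ be the weak$^*$
closed linear span of the operators $M_aXM_b$, where
$X\in J^\perp\subset VN(G)$ and $M_a$, $M_b$ are the operators of
multiplication by $a,b\in L^\infty(G)$. The following statement is
\cite[Theorem~3.2]{akt}, where the two variables are written in the opposite
order.

\begin{cor}
$\Sat(J)^\perp=\Bim(J^\perp)$ for every closed ideal $J\subset A(G)$.
\end{cor}

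\begin{proof}
Since $\langle M_aXM_b,w\rangle=\langle X,Q((a\otimes b)w)\rangle$, the
preannihilator of $\Bim(J^\perp)$ is
$$W=\{w\in T(G): Q((a\otimes b)w)\in J\text{ for all }a,b\in L^\infty(G)\}.$$
Lemma~\ref{NQ}(c) gives $\Sat(J)\subset W$. Conversely, let $w\in W$ and let
$K$ be compact. The functions $u_i$ which Proposition~\ref{step} associates
with $\chi_{K\times K}w$ belong to $J$, so $\chi_{K\times K}w\in\Sat(J)$. By
(T1), $w\in\Sat(J)$. Hence $W=\Sat(J)$, and it remains to take annihilators.
\end{proof}

\end{document}
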